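\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\one}{\mathbf 1}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{A short proof of the Bernstein--von Mises theorem\\ for log-concave posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Brunel's Bernstein--von Mises theorem for log-concave posteriors. A single argument, based on pointwise limits, one elementary inequality and dominated convergence, covers well-specified, nearly misspecified and misspecified models. The original statement lacks a Lindeberg-type condition and is false without it. We show that this condition is necessary and sufficient.
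\end{abstract}

\section{Introduction}

\subsection{Framework}\label{sec:framework}

We work in the setting of Brunel \cite{brunel2026}, which consists of the following.
\begin{itemize}
\item The model $(P_\theta)_{\theta\in\Theta_0}$ is indexed by an open convex set $\Theta_0\subseteq\R^d$. It has positive densities $e^{-\phi(\cdot,\theta)}$ with respect to a $\sigma$-finite measure, and $\phi$ is convex in $\theta$.
\item The data $X_1,X_2,\ldots$ are i.i.d.\ with law $P_{\bar\theta}$, and $\Phi(\theta)=\E[\phi(X_1,\theta)]$ is finite on $\Theta_0$.
\item The set $\Theta\subseteq\Theta_0$ is closed and convex, with non-empty interior. The function $\Phi$ attains its minimum over $\Theta$ at $\theta^*$ and is $C^2$ near $\theta^*$. We write $u=\nabla\Phi(\theta^*)$ and $S=\nabla^2\Phi(\theta^*)$, and $S$ is positive definite.
\item The prior, which may be improper, has a log-concave density $\pi$ with support $\Theta$. The restriction of $\pi$ to $\Theta$ is positive and continuous at $\theta^*$. The proofs in \cite{brunel2026} take $\pi=\one_\Theta$.
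\end{itemize}
We normalize so that $\theta^*=0$ and $\pi(0)=1$. The posterior density is proportional to $\pi(\theta)\exp(-\sum_{i\le n}\phi(X_i,\theta))$. The model is \emph{well-specified} if $0\in\inter(\Theta)$, \emph{nearly misspecified} if $0\in\partial\Theta$ and $u=0$, and \emph{misspecified} if $u\ne0$. In the first two cases, $u=0$ and $\bar\theta=0$.

Let $U_i$ be a subgradient of $\phi(X_i,\cdot)$ at $0$. It is almost surely unique, it is a measurable function of $X_i$, and its mean is $u$.\footnote{By monotone convergence, the left and right $k$-th partial derivatives of $\phi(X_i,\cdot)$ at $0$ both have mean $\partial_k\Phi(0)$. Being ordered, they agree almost surely. The $k$-th coordinate of any subgradient lies between them.} The following moment assumption, from \cite{brunel2026}, is in force throughout.

\begin{assumption}\label{ass}
$\E[\|U_1\|^2]<\infty$.
\end{assumption}

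For $h\in\Theta_0$, let $D_i(h)=\phi(X_i,h)-\phi(X_i,0)-U_i^\top h$. This remainder is convex in $h$, and
\begin{equation}\label{eq:mean}
D_i(h)\ge0,\qquad \E[D_i(h)]=\tfrac12h^\top Sh+o(\|h\|^2).
\end{equation}

Theorems 2--5 of \cite{brunel2026} describe the limiting posterior with no further hypothesis on the likelihood. In that generality they are false: Appendix~\ref{app:counter} gives a logistic regression in which part of the mean \eqref{eq:mean} comes from observations too rare to appear in the sample. To rule this out, let
\[
\rho(z)=e^{-z}-1+z,
\]
which is of order $\min(z,z^2)$ for $z\ge0$, and consider the Lindeberg-type condition
\begin{equation}\label{eq:lind}
\E[\rho(D_1(h))]=o(\|h\|^2)\quad\text{as }h\to0.
\end{equation}
We need \eqref{eq:lind} only along the sequences used to rescale the posterior. In that form, called \eqref{eq:L} below, it is \emph{equivalent} to the conclusion of the theorem, so it excludes no model for which the conclusion is true. It also holds in the two situations that \cite{brunel2026} has in view.

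\begin{proposition}\label{prop}
Condition \eqref{eq:lind} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\phi(X_1,\theta)-\phi(X_1,0)$ is square integrable for all $\theta$ near $0$;
\item[(b)] $u=0$ and $S$ equals the Fisher information $\E[U_1U_1^\top]$.
\end{itemize}
\end{proposition}

In \cite{brunel2026}, local square integrability is offered as a way to secure Assumption~\ref{ass}, and the identity in (b) is taken for granted when $u=0$.

Section~\ref{sec:general} proves the limit theorem for all cases at once, given three properties of the limiting support. Sections~\ref{sec:well} and~\ref{sec:mis} verify these properties. The proof of convergence is complete at that point. The appendices serve only to discuss the hypotheses: they contain the proof of Proposition~\ref{prop}, the necessity of \eqref{eq:L} and the counterexamples.

\subsection{Related work and contributions}

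Convexity has long been used in place of smoothness in $M$-estimation \cite{haberman,niemiro,pollard}, recently also under constraints \cite{brunel2025}. The use of the non-negative remainder $D_i$, and the argument for Proposition~\ref{prop}(a), come from this literature. For posteriors at an interior point, the shortest earlier argument we know is that of Hjort and Pollard \cite[Theorem 4.2]{hjort}, stated for the posterior mean under the assumption $\mathrm{Var}(D_1(h))=o(\|h\|^2)$. They make pointwise convergence locally uniform by the convexity lemma \cite[Theorem 10.8]{rockafellar}, center at the maximum likelihood estimator, extend a bound from a sphere along rays, and conclude by dominated convergence. We keep their last step. See \cite{miller} for smooth convex losses, and \cite{bochkina} for the two rates $\sqrt n$ and $n$ at a boundary point.

The limit laws considered here are those of Brunel \cite{brunel2026}. His proof imports locally uniform expansions from \cite{brunel2025} and then estimates normalizing constants and tails separately in each of the three cases. The misspecified case takes five more lemmas, which rely on the facets of the support cone and on Lagrange multipliers.

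It is also known that weak or pointwise convergence of log-concave functions improves to convergence in $L^1$ when the limit is non-degenerate; see \cite{cule,shd} and \cite[Fact 2.5]{cfl}. Quoting such a result would only move the tail estimate elsewhere, so we do not use one. Our Lemma~\ref{lem:tail} is, however, a variant of the three-ball inequality of Schuhmacher, H\"usler and D\"umbgen \cite[Section 4.2]{shd}. Their bound involves the infimum of the density over a ball. Ours involves only integrals.

That difference is the source of the simplification. Integrals over balls converge by bounded convergence, even when the support moves with $n$, and Lemma~\ref{lem:tail} turns them into a global envelope. We therefore need no uniform convergence, no convexity lemma, no preliminary estimator and no separate study of normalizing constants. The tail bound for the posterior is the same in all three cases, and the geometry reduces to Taylor's formula and the choice of two interior points.

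\subsection{Notation}

We write $B_R$ for the closed Euclidean ball of radius $R$ centered at $0$. Integrals and the words ``almost every'' refer to Lebesgue measure. We let $\TV(P,Q)=\sup_A|P(A)-Q(A)|$, which is half the $L^1$ distance between the densities. If a posterior is improper, its distance to any law is set to $1$. Our convergence statements thus include properness with probability tending to one.

The tangent cone is $T=\bigcup_{\lambda>0}\lambda\Theta$, and its closure $C$ is the support cone. Since $0$ minimizes $\Phi$ over $\Theta$, we have $u^\top x\ge0$ for all $x\in C$. We set $Y_n=n^{-1/2}\sum_{i\le n}(U_i-u)$, so that $\E\|Y_n\|^2\le\E\|U_1\|^2$. (In \cite{brunel2026} this sum is not centered. The limit laws only involve $t^\top Y_n$ with $t\perp u$, so they are the same.)

The function $\rho$ is convex and non-negative, and it increases on $\R_+$. The formula $\rho(z)=z^2\int_0^1(1-v)e^{-vz}\diff v$ gives
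\begin{equation}\label{eq:rho}
\rho(2z)\le4\rho(z)\quad\text{and}\quad\rho(z)\le z^2/2\le\rho(-z)\qquad\text{for }z\ge0.
\end{equation}

\section{General case}\label{sec:general}

Fix a decomposition $\R^d=L\oplus M$ with $L\subseteq u^\perp$. We always write $x=t+s$ with $t\in L$ and $s\in M$, and we set
\[
h_n(x)=\frac t{\sqrt n}+\frac sn,\qquad \gamma(x)=\tfrac12t^\top St .
\]
Let $Q_n$ be the posterior law of $h_n^{-1}(\theta)$. Suppose that $K\subseteq\R^d$ is a Borel set with the following properties.
\begin{itemize}
\item[(G1)] For almost every $x$, either $x\in\inter(K)$ and $h_n(x)\in\Theta$ for all large $n$, or $x\notin K$ and $h_n(x)\notin\Theta$ for all large $n$.
\item[(G2)] The origin is in the closure of $\inter(K)$.
\item[(G3)] There is $\alpha>0$ such that $u^\top s\ge\alpha\|s\|$ for all $x\in K$.
\end{itemize}
By (G2) and (G3), the function
\[
r_n(x)=\one_K(x)\exp\big(-t^\top Y_n-u^\top s-\gamma(x)\big)
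\]
has a positive and finite integral. Let $R_n$ be the law with density proportional to $r_n$.

\begin{theorem}\label{thm:general}
Assume (G1)--(G3). Then $\TV(Q_n,R_n)\to0$ in probability if and only if
\begin{equation}\label{eq:L}
\Lambda_n(x):=n\,\E\big[\rho\big(D_1(h_n(x))\big)\big]\longrightarrow0\qquad\text{for all }x\in\inter(K).\tag{L}
\end{equation}
\end{theorem}

Since $\sqrt n\,h_n(x)\to t$, condition \eqref{eq:lind} implies \eqref{eq:L}. The proof uses two lemmas. The first bounds the tail of a log-concave function by two integrals over bounded sets.

\begin{lemma}\label{lem:tail}
Let $q:\R^d\to[0,\infty)$ be log-concave, let $R\ge1$ and let $\|x\|\ge2R$. Then
\[
q(x)^{R/\|x\|}\int_{B_1}\min(q,1)\ \le\ 2^d\int_{R-1\le\|z\|\le R+1}q(z)\diff z .
\]
\end{lemma}

\begin{proof}
With $\lambda=R/\|x\|\le1/2$, we have $q(x)^\lambda\min(q(y),1)\le q(x)^\lambda q(y)^{1-\lambda}\le q(\lambda x+(1-\lambda)y)$. Integrate over $y\in B_1$. The map $y\mapsto\lambda x+(1-\lambda)y$ sends $B_1$ into the shell $\{R-1\le\|z\|\le R+1\}$ and has Jacobian $(1-\lambda)^d\ge2^{-d}$.
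\end{proof}

The second is a weak law of large numbers, with the classical proof by Laplace transforms. Let $W_n(x)=\sum_{i\le n}D_i(h_n(x))\ge0$, which is defined for large $n$. By \eqref{eq:mean}, $\E[W_n(x)]\to\gamma(x)$.

\begin{lemma}\label{lem:lln}
For each $x$, $W_n(x)\to\gamma(x)$ in probability if and only if $\Lambda_n(x)\to0$. The same holds along any subsequence.
\end{lemma}

\begin{proof}
Drop $x$ from the notation. By independence and the definition of $\rho$,
\[
\E[e^{-kW_n}]=\Big(1-\frac{k\,\E[W_n]-n\,\E[\rho(kD_1(h_n))]}{n}\Big)^n,\qquad k=1,2.
\]
If $\Lambda_n\to0$, this tends to $e^{-k\gamma}$ by \eqref{eq:rho}, so $\E[(e^{-W_n}-e^{-\gamma})^2]\to0$. Conversely, if $W_n\to\gamma$ in probability, then $\E[e^{-W_n}]\to e^{-\gamma}$. The case $k=1$ then forces $\E[W_n]-\Lambda_n\to\gamma$, that is, $\Lambda_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
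Assume \eqref{eq:L}; the converse is proved in Appendix~\ref{app:nec}. We use dominated convergence in the following form. If $F_n(x)\to0$ in probability for almost every $x$, and $0\le F_n\le F$ for a non-random integrable function $F$, then $\E\int F_n=\int\E F_n\to0$.

\emph{Pointwise limit.} Let $q_n(x)$ be the prior times the likelihood at $h_n(x)$, divided by the likelihood at $0$. This function is log-concave and proportional to the density of $Q_n$. It vanishes if $h_n(x)\notin\Theta$. Otherwise, since $u^\top t=0$,
\begin{equation}\label{eq:q}
q_n(x)=\pi(h_n(x))\exp\big(-(t+s/\sqrt n)^\top Y_n-u^\top s-W_n(x)\big).
\end{equation}
Fix $m>0$ and let $A_n$ be the event $\{\|Y_n\|\le m\}$. By (G1) and Lemma~\ref{lem:lln},
\[
F_n(x):=|q_n(x)-r_n(x)|\,\one_{A_n}\longrightarrow0\quad\text{in probability, for almost every }x.
\]
Since $W_n\ge0$, on each ball $F_n$ is bounded by a non-random constant for all large $n$.

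\emph{Envelope.} On $A_n$ we have $r^-\le r_n\le r^+$, where $r^\pm(x)=\one_K(x)\exp(\pm m\|t\|-u^\top s-\gamma(x))$. By (G2), $a=\int_{B_1}\min(r^-,1)$ is positive. By (G3), $r^+$ is integrable. Let $\delta=a/2^{d+3}$, choose $R\ge1$ with $\int_{\|x\|\ge R-1}r^+\le\delta$, and set
\[
A_n'=A_n\cap\Big\{\int_{B_{2R}}|q_n-r_n|\le\delta\Big\}.
\]
Dominated convergence on $B_{2R}$ gives $\PP(A_n\setminus A_n')\to0$. On $A_n'$, we have $\int_{B_1}\min(q_n,1)\ge a/2$ and $\int_{R-1\le\|z\|\le R+1}q_n\le2\delta$, so Lemma~\ref{lem:tail} yields
\[
q_n(x)\le2^{-\|x\|/R}\qquad\text{for all }\|x\|\ge2R.
\]

\emph{Integration.} For large $n$, the functions $F_n\one_{A_n'}$ thus have a non-random integrable bound on all of $\R^d$. Hence $\one_{A_n'}\int|q_n-r_n|\to0$ in probability. On $A_n'$ the posterior is proper, and
\[
\TV(Q_n,R_n)\le\frac{\int|q_n-r_n|+\big|\int q_n-\int r_n\big|}{2\int r_n}\le\frac1a\int|q_n-r_n|.
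\]
For every $\varepsilon>0$, it follows that
\[
\limsup_n\PP\big(\TV(Q_n,R_n)>\varepsilon\big)\le\sup_n\PP(\|Y_n\|>m)\le\E\|U_1\|^2/m^2 .
\]
Let $m\to\infty$.
\end{proof}

\section{Well-specified and nearly misspecified cases}\label{sec:well}

Suppose that $u=0$, and let $Q_n$ be the posterior law of $\sqrt n(\theta-\theta^*)$. Write $\mathcal N_d^T$ for a Gaussian law conditioned on $T$. In the well-specified case $T=\R^d$, so there is no conditioning. The next result is the corrected form of \cite[Theorems 2 and 3]{brunel2026}.

\begin{theorem}\label{thm:well}
Let $u=0$. Then
\[
\TV\big(Q_n,\mathcal N_d^T(-S^{-1}Y_n,S^{-1})\big)\longrightarrow0
\]
in probability if and only if $n\,\E[\rho(D_1(t/\sqrt n))]\to0$ for all $t\in\inter(T)$.
\end{theorem}

By Proposition~\ref{prop}(b), the convergence holds whenever $S$ is the Fisher information.

\begin{proof}
Apply Theorem~\ref{thm:general} with $L=\R^d$, $M=\{0\}$ and $K=T$. The sets $\sqrt n\,\Theta$ increase to $T$, whose boundary is null because $T$ is convex. This gives (G1). Since $T$ is a cone with non-empty interior, (G2) holds. Finally, (G3) is trivial because $s=0$.
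\end{proof}

\section{Misspecified case}\label{sec:mis}

Suppose that $u\ne0$. As in \cite{brunel2026}, let $\Theta=\{g_1\le0,\ldots,g_p\le0\}$, where the $g_j:\R^d\to\R$ are convex and twice differentiable. Put
\[
J=\{j:g_j(0)=0\},\qquad u_j=\nabla g_j(0),\qquad H_j=\nabla^2g_j(0).
\]
The description of the normal cone in \cite{brunel2026} presupposes a constraint qualification. We state it as $u_j\ne0$ for all $j\in J$, which follows from Slater's condition.

Let $L=\mathrm{span}(C\cap u^\perp)$ and let $M$ be any complement of $L$. With $J(t)=\{j\in J:u_j^\top t=0\}$, the second order tangent set is
\[
C_2=\big\{t+s:\ u_j^\top t\le0\ \text{ for } j\in J,\quad u_j^\top s+\tfrac12t^\top H_jt\le0\ \text{ for } j\in J(t)\big\}.
\]
This is the definition of $J(t)$ used in the proof of \cite[Lemma 6]{brunel2026}. Elsewhere that paper keeps only the indices that define facets of $C$. Appendix~\ref{app:counter} shows that neither the other indices nor the constraint qualification can be dropped.

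\begin{theorem}\label{thm:mis}
Let $Q_n$ be the posterior law of $t+s$, where $\theta-\theta^*=t/\sqrt n+s/n$. Let $R_n$ have density proportional to
\[
\exp\big(-t^\top Y_n-\tfrac12t^\top St-u^\top s\big)\one_{C_2}(t+s).
\]
Then $R_n$ is well defined, and $\TV(Q_n,R_n)\to0$ in probability if and only if \eqref{eq:L} holds with $K=C_2$.
\end{theorem}

Taking for $M$ the orthogonal complement of $L$ for the scalar product defined by $S$ gives the corrected form of \cite[Theorems 4 and 5]{brunel2026}.

\begin{proof}
We check (G1)--(G3) for $K=C_2$, after choosing two points $w$ and $t_0$.

Fix $w\in\inter(\Theta)$. For $j\in J$, convexity gives $u_j^\top\theta\le g_j(\theta)\le0$ on $\Theta$, so $u_j^\top w<0$ because $u_j\neq0$. If $u_j^\top x\le0$ for all $j\in J$, then for each $\varepsilon>0$ every active constraint has a negative derivative in the direction $x+\varepsilon w$, which therefore lies in $T$. Hence $C=\{x:u_j^\top x\le0\text{ for all }j\in J\}$.

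Let $I=\{j\in J:u_j\perp L\}$, and let $t_0$ be an interior point of $C\cap u^\perp$ relative to its span $L$. For $j\in J\setminus I$, the linear form $t\mapsto u_j^\top t$ on $L$ is non-zero and is non-positive near $t_0$. Thus $u_j^\top t_0<0$.

\emph{(G1).} For $j\in J$, Taylor's formula gives
\begin{align*}
\sqrt n\,g_j(h_n(x))&\longrightarrow p_j(x):=u_j^\top t&&\text{if }j\notin I,\\
n\,g_j(h_n(x))&\longrightarrow p_j(x):=u_j^\top s+\tfrac12t^\top H_jt&&\text{if }j\in I.
\end{align*}
The constraints with $j\notin J$ hold near $0$. Each $p_j$ is a non-zero polynomial, so for almost every $x$ none of them vanishes. If $p_j(x)<0$ for all $j\in J$, then $h_n(x)\in\Theta$ for large $n$. Such points have $J(t)=I$, so they form an open subset of $C_2$. If some $p_j(x)>0$, then $h_n(x)\notin\Theta$ for large $n$, and $x\notin C_2$ because $I\subseteq J(t)$.

\emph{(G2).} Let $s_0$ be the component of $w$ in $M$. For $j\in I$ we have $u_j^\top s_0=u_j^\top w<0$. So all the $p_j$ are negative at $\varepsilon(t_0+s_0)$ for small $\varepsilon>0$, and these points lie in $\inter(C_2)$.

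\emph{(G3).} Since each $H_j$ is positive semi-definite, $x\in C_2$ implies that $s$ lies in the closed cone $\Gamma=\{s\in M:u_j^\top s\le0\text{ for all }j\in I\}$. Let $s\in\Gamma\setminus\{0\}$. For large $\lambda$, the point $s+\lambda t_0$ is in $C$. It is not in $L$, hence not in $C\cap u^\perp$. Therefore $u^\top s=u^\top(s+\lambda t_0)>0$. Take for $\alpha$ the minimum of $u^\top s$ over the unit vectors of $\Gamma$.
\end{proof}

\section{Conclusion}

The three limit laws of \cite{brunel2026} follow from one argument. The subgradient inequality bounds the rescaled posterior on balls, so its pointwise limit is also a local $L^1$ limit, and Lemma~\ref{lem:tail} makes that limit global. Beyond the framework, the likelihood has to satisfy exactly one condition, namely \eqref{eq:L}. The set $\Theta$ enters only through (G1)--(G3), so Theorem~\ref{thm:general} also applies to supports that are not given by finitely many smooth constraints, whenever these three properties hold.

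\begin{thebibliography}{99}

\bibitem{bochkina} N.~A. Bochkina and P.~J. Green. The Bernstein--von Mises theorem and nonregular models. \emph{Ann. Statist.}, 42(5):1850--1878, 2014.

\bibitem{brunel2025} V.-E. Brunel. Asymptotics of constrained $M$-estimation under convexity. arXiv:2511.04612, 2025.

\bibitem{brunel2026} V.-E. Brunel. Bernstein-von Mises theorem for log-concave posteriors. arXiv:2602.10256, 2026.

\bibitem{cfl} D. Cordero-Erausquin, M. Fradelizi and D. Langharst. On a Santal\'o point for Nakamura-Tsuji's Laplace transform inequality. arXiv:2409.05541, 2024.

\bibitem{cule} M. Cule and R. Samworth. Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. \emph{Electron. J. Stat.}, 4:254--270, 2010.

\bibitem{haberman} S.~J. Haberman. Concavity and estimation. \emph{Ann. Statist.}, 17(4):1631--1661, 1989.

\bibitem{hjort} N.~L. Hjort and D. Pollard. Asymptotics for minimisers of convex processes. Preprint, 1993. arXiv:1107.3806.

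\bibitem{miller} J.~W. Miller. Asymptotic normality, concentration, and coverage of generalized posteriors. \emph{J. Mach. Learn. Res.}, 22(168):1--53, 2021.

\bibitem{niemiro} W. Niemiro. Asymptotics for $M$-estimators defined by convex minimization. \emph{Ann. Statist.}, 20(3):1514--1533, 1992.

\bibitem{pollard} D. Pollard. Asymptotics for least absolute deviation regression estimators. \emph{Econometric Theory}, 7(2):186--199, 1991.

\bibitem{rockafellar} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{shd} D. Schuhmacher, A. H\"usler and L. D\"umbgen. Multivariate log-concave distributions as a nearly parametric model. \emph{Stat. Risk Model.}, 28(3):277--295, 2011. arXiv:0907.0250.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop}}

By compactness of the sphere, it suffices to consider a sequence $h\to0$ along which $h/\|h\|$ tends to some $v$. By \eqref{eq:mean}, $D_1(h)/\|h\|\to0$ in $L^1$. By \eqref{eq:rho}, $\rho(D_1(h))/\|h\|^2\to0$ in probability. It remains to show that this ratio is uniformly integrable.

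(a) Let $G\in L^2$ be the maximum of $D_1$ over the vertices of a small cube $[-\varepsilon,\varepsilon]^d$. Convexity and $D_1(0)=0$ give $D_1(h)\le G\|h\|/\varepsilon$ on the cube. The ratio is therefore at most $G^2/(2\varepsilon^2)$.

(b) Let $\Delta=\phi(X_1,h)-\phi(X_1,0)=U_1^\top h+D_1(h)$. Then $\rho(\Delta)/\|h\|^2\to(U_1^\top v)^2/2$ in probability. Since $X_1\sim P_0$, we have $\E[e^{-\Delta}]=1$, so
\[
\frac{\E[\rho(\Delta)]}{\|h\|^2}=\frac{\Phi(h)-\Phi(0)}{\|h\|^2}\longrightarrow\tfrac12v^\top Sv=\tfrac12\E[(U_1^\top v)^2].
\]
By Scheff\'e's lemma, $\rho(\Delta)/\|h\|^2$ converges in $L^1$ and is thus uniformly integrable. We conclude using \eqref{eq:rho}, which gives
\[
\rho(D_1(h))\le\rho(2|\Delta|)+\rho(2|U_1^\top h|)\le4\rho(\Delta)+2\|U_1\|^2\|h\|^2 .
\]

\section{Necessity of condition (L)}\label{app:nec}

Assume (G1)--(G3), and suppose that $\TV(Q_n,R_n)\to0$ in probability. It suffices to show that every subsequence has a further subsequence along which \eqref{eq:L} holds.

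Let $c_n=\int r_n/\int q_n$ if the posterior is proper, and $c_n=1$ otherwise. The sequence $\int r_n$ is tight, so $\int|c_nq_n-r_n|\to0$ in probability. By Fubini's theorem, the functions $x\mapsto\E[\min(|c_nq_n(x)-r_n(x)|,1)]$ tend to $0$ in $L^1$ on each ball. Pass to a further subsequence along which they tend to $0$ almost everywhere.

For $x\in K$ the sequence $1/r_n(x)$ is tight, so $c_nq_n(x)/r_n(x)\to1$ in probability for almost every $x\in K$. By (G1) and \eqref{eq:q}, this means that
\[
\log c_n-\big(W_n(x)-\gamma(x)\big)\longrightarrow0\quad\text{in probability, for almost every }x\in K.
\]
Since $\limsup_n\E|W_n(x)-\gamma(x)|\le2\gamma(x)$, Markov's inequality gives, for such $x$ and all $\varepsilon>0$,
\[
\limsup_n\PP(|\log c_n|>2\varepsilon)\le2\gamma(x)/\varepsilon .
\]
By (G2), $x$ can be taken arbitrarily close to $0$, so $\log c_n\to0$ in probability. Hence, for almost every $x\in K$, $W_n(x)\to\gamma(x)$ in probability, and $\Lambda_n(x)\to0$ by Lemma~\ref{lem:lln}. Every interior point of $K$ is the midpoint of two such points. Since $\Lambda_n$ is convex and non-negative, \eqref{eq:L} follows.

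\section{Counterexamples}\label{app:counter}

\paragraph{Condition (L) is not automatic.}
Let $\ell(z)=\log(1+e^z)$ and $\sigma=\ell'$. The logistic density $\sigma'$ is even and decreases on $\R_+$. Let $Z$ have density $\frac32z^{-4}\one_{|z|\ge1}$. Under $P_\theta$, for $\theta\in\Theta_0=\R$, we observe $X=(Z,\eta)$, where $\eta$ is Bernoulli with parameter $\sigma(\theta Z^2-Z)$ given $Z$. Take $\bar\theta=0$. With respect to the product of the law of $Z$ and counting measure,
\[
\phi(X,\theta)=\ell(\theta Z^2-Z)-\eta\,(\theta Z^2-Z).
\]
This is convex in $\theta$, and it is integrable because $\E[Z^2]=3$. Put
\[
k(\theta)=\E[\partial_\theta^2\phi(X,\theta)]=\frac32\int_{|z|\ge1}\sigma'(z-\theta z^2)\diff z .
\]
The gradient $U=Z^2(\sigma(-Z)-\eta)$ has mean $0$ and variance $k(0)=3/(1+e)$, so Assumption~\ref{ass} holds.

For $\theta\ne0$, the symmetry $z\mapsto1/\theta-z$ gives
\[
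\int_\R\sigma'(z-\theta z^2)\diff z=2\int_\R\one_{\theta z<1/2}\,\sigma'(z-\theta z^2)\diff z .
\]
The last integrand is at most $\sigma'(z/2)$, so the right-hand side is continuous in $\theta$ on all of $\R$. At $\theta=0$ it equals $2$, whereas the left-hand side equals $1$. The integral of $\sigma'(z-\theta z^2)$ over $|z|<1$ is also continuous in $\theta$. Hence $k$ agrees on $\R\setminus\{0\}$ with a continuous function whose value at $0$ is $k(0)+3/2$. By Taylor's formula and Tonelli's theorem, $\Phi(\theta)-\Phi(0)=\int_0^\theta(\theta-v)k(v)\diff v$. So $\Phi$ is $C^2$ on $\R$, with
\[
S=\E[U^2]+3/2 .
\]
All the hypotheses of Section~\ref{sec:framework} thus hold for the uniform prior on $[-1,1]$ or on $[0,1]$.

Now let $0<h\le1$. On the event $\{Z\ge4/h\}$,
\[
D_1(h)=\ell(hZ^2-Z)-\ell(-Z)-hZ^2\sigma(-Z)\ge\tfrac12hZ^2-Z-1\ge Z-1,
\]
so $\rho(D_1(h))\ge Z-2\ge Z/2$. Therefore
\[
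\E[\rho(D_1(h))]\ge\frac34\int_{4/h}^\infty z^{-3}\diff z=\frac{3h^2}{128},
\]
and \eqref{eq:L} fails. By Theorem~\ref{thm:well}, the conclusions of \cite[Theorems 2 and 3]{brunel2026} fail for these two priors. The step that breaks is the expansion in \cite[Lemma 1]{brunel2026}, which would imply \eqref{eq:L} by our Lemma~\ref{lem:lln}.

For a misspecified example, append an independent $\mathcal N(\theta_2,1)$ coordinate to $X$, and take $\bar\theta=(0,-1)$ and $\Theta=[-1,1]\times[0,1]$. Then $\theta^*=0$, $u=(0,1)$ and $C_2=\R\times\R_+$. The new coordinate only increases the remainder, so \eqref{eq:L} fails again.

\paragraph{The conventions of Section~\ref{sec:mis} are needed.}
Consider the model $\mathcal N_d(\theta,I_d)$ with $\bar\theta=-u$ and $\pi=\one_\Theta$, in the following two cases:
\begin{itemize}
\item $d=3$, $u=(1,1,0)$, $g_1=-\theta_1$, $g_2=-\theta_2$ and $g_3=\theta_3^2-\theta_1-\theta_2$;
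\item $d=2$, $u=(0,1)$, $g_1=-\theta_2$ and $g_2=\max(\theta_1^2-\theta_2,0)^3$.
\end{itemize}
In both, with $M=L^\perp$, we have $h_n^{-1}(\Theta)=\Theta$, so $Q_n(\Theta)=1$. In the first, $g_3$ does not define a facet of $C$, and omitting it from $J(t)$ turns $C_2$ into $C$. In the second, $u_2=0$ and $H_2=0$, and the formula for $C_2$ again returns $C$. In either case, the resulting law $R_n$ gives $C\setminus\Theta$ a mass that is a positive continuous function of $Y_n$. Since $(Y_n)$ is tight, $\TV(Q_n,R_n)$ does not tend to $0$.

\end{document}
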